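# Satisfiability Is Undecidable for the Countdown Mu-Calculus and for Asymptotic Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The countdown mu-calculus extends the modal mu-calculus with operators that stop a fixpoint iteration after a prescribed ordinal number of steps. Kołodziejski and Klin conjectured that its satisfiability problem is decidable. We refute this conjecture. When the prescribed ordinal is $\omega$, satisfiability is $\Sigma^1_2$-complete over Kripke models and undecidable over infinite words. The proof uses an encoding whose numbers can be read as heights of support orderings, which certify membership in a fixpoint. The same encoding shows that satisfiability for asymptotic monadic second-order logic over infinite words is undecidable, even without set quantifiers. This answers a question of Blumensath, Carton and Colcombet.

## 1 Introduction

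A least fixpoint in the modal mu-calculus [9] can say that a process terminates. It cannot say that the number of steps is bounded, because the logic has no access to the stage at which a state enters the fixpoint. Satisfiability for this logic is decidable [12], and much work has asked how far boundedness can be added without losing decidability. Bojańczyk's logic MSO+U [4] was proved undecidable over infinite words by Bojańczyk, Parys and Toruńczyk [6], while its weak version is decidable [5].

Two other proposals have, to the best of our knowledge, remained unresolved. The *countdown mu-calculus* of Kołodziejski and Klin [8] has operators $\mu^\alpha$ and $\nu^\alpha$ that denote the $\alpha$-th approximants of fixpoints. Its authors conjecture that satisfiability is decidable. *Asymptotic monadic second-order logic* (AMSO), due to Blumensath, Carton and Colcombet [2], compares weights attached to the positions of a word with quantified thresholds. Its authors leave satisfiability open, and show that for the weak fragment it is equivalent to a family of tiling problems. Blumensath, Colcombet and Parys [3] proved decidability for a restricted class of sentences with three number quantifiers.

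The proof in [6] compares the lengths of two sequences through the orders of magnitude of numbers attached to their entries. We borrow this idea. Three things prevent its direct use.

1. The argument of [6] quantifies over infinite sets of positions, which a fixpoint formula cannot do.
2. In our logics an existential threshold is only an upper bound, and a universal threshold is only a lower bound. No formula can fix the value of a weight.
3. A formula has a fixed number of thresholds, whereas a long computation needs many orders of magnitude in the same place.

One of our tools is the notion of *support ordering* of Cleaveland and Keiren [7], a semantic relative of the regeneration relations of Streett and Emerson [12]. They show that a state lies in a least fixpoint exactly when a well-founded ordering supports it, and use this to justify tableau systems for infinite-state model checking. We use these orderings to prove lemmas about fixpoints.

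We first note that $\mu^\omega$ asks for a support ordering of finite height. Heights can therefore serve as numbers stored in a model, and countdown operators as quantifiers over these numbers. We next give a sentence with six number quantifiers that opens one new order of magnitude while protecting all earlier ones. Applying it repeatedly produces a run of a queue machine. This proves undecidability over words.

Over Kripke models we then transfer the support ordering of an ordinary least fixpoint to the encoded run. The run is thereby forced to satisfy a well-foundedness condition, which gives $\Sigma^1_2$-hardness. Support orderings also give the matching upper bound. Finally, the sentences used over words are first-order apart from their number quantifiers, so AMSO is undecidable as well.

Section 2 introduces the machines that we encode, and Section 3 the facts about support orderings. Section 4 defines the countdown mu-calculus and a convenient notation for it. The encoding is given in Section 5 and proved sound and complete in Sections 6 and 7. Sections 8 and 9 derive the results for the two logics, and Section 10 concludes.

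## 2 Mathematical preliminaries

This section fixes the problems from which we reduce. Hardness refers to computable many-one reductions.

We use the normal form for $\Sigma^1_2$ sets [11]. If $E\subseteq\mathbb N$ is $\Sigma^1_2$, then there are non-empty trees $T_{e,x}\subseteq\mathbb N^*$, for $e\in\mathbb N$ and $x\in\{0,1\}^\omega$, such that $e\in E$ iff some $T_{e,x}$ has no infinite branch. Membership in $T_{e,x}$ is decided by one oracle machine that halts for all inputs and all oracles $x$.

**Definition 1 (Queue machine).** A *queue machine* $Q$ has finitely many states, an initial state, a finite alphabet $\Sigma$, an initial letter $a_0\in\Sigma$, a set of *marked* letters, and a finite set $\Delta$ of transitions. A transition $(p,a,w,p')$ leads from state $p$ to state $p'$, *reads* $a\in\Sigma$ and *writes* $w\in\Sigma^+$.

1. A *control path* is a finite or infinite sequence $\delta_1\delta_2\cdots$ of transitions that starts in the initial state and in which consecutive states match. If $\delta_i$ reads $a_i$ and writes $w_i$, then its *input* is $a_1a_2\cdots$ and its *output* is $a_0w_1w_2\cdots$.
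2. A *run* is a control path whose input is a prefix of its output.
3. Number the positions of the output from $1$. If position $j'$ lies in $w_j$, then $j$ is the *parent* of $j'$. A position is *marked* if its letter is.
4. An infinite run is *well-founded* if no branch of the resulting tree of positions contains infinitely many marked positions.

Since every $w_i$ is non-empty, the parent of $j'$ is smaller than $j'$, and every prefix of a run is a run. By König's lemma, a machine with arbitrarily long runs has an infinite run.

**Lemma 1 (Hardness of queue machines).**

1. It is $\Pi^0_1$-hard to decide whether a queue machine has an infinite run.
2. It is $\Sigma^1_2$-hard to decide whether a queue machine has a well-founded infinite run.

*Proof.* The queue can hold the tape of a Turing machine, with the ends flagged and the state recorded in the scanned cell. One step is simulated by a pass that reads each cell and writes its new content. For left moves, the queue machine guesses at each cell whether, and in which state, the head enters it from the right. A wrong guess blocks the next transition. A transition that writes two letters *splits* a cell, so the tape can grow anywhere. Item 1 follows by reduction from non-halting.

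In this simulation each copy of a cell is a child of the previous copy, and a cell created by a split is a child of the cell that was split.

For item 2, fix $e$. The simulated machine divides its tape into *tree cells* and a work area. There is one tree cell for each element of $T_{e,x}$ found so far, initially only the root. The work area lists these elements in the order of their cells.

The machine goes through the non-empty sequences in $\mathbb N^*$, visiting each after its prefixes, and tests membership in $T_{e,x}$. It guesses and records bits of $x$ as they are needed. When it finds $s\cdot i\in T_{e,x}$, it splits the cell of $s$ to create the cell of $s\cdot i$. Only the first copy of each such new cell is marked.

Every infinite run carries out this process for some $x$, and every $x$ gives an infinite run. A branch with infinitely many marked positions exists iff $T_{e,x}$ has an infinite branch. ∎

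## 3 Support orderings and fixpoints

This section recalls support orderings and derives the two consequences that we need. Let $f$ be a monotonic function on the subsets of a set $S$.

**Definition 2 (Support ordering [7]).** A pair $(X,\prec)$, with $X\subseteq S$ and ${\prec}\subseteq X\times X$, is a *support ordering* for $f$ if $x\in f(\{y\mid y\prec x\})$ for every $x\in X$.

**Theorem 1 (Cleaveland and Keiren [7]).** The greatest fixpoint $\nu f$ is the union of the sets that carry a support ordering for $f$. The least fixpoint $\mu f$ is the union of the sets that carry a well-founded one. Moreover, $\mu f$ carries a support ordering that is a well-ordering.

The *height* of a support ordering is the supremum of the numbers of elements in its finite descending chains. Finite heights correspond to finite approximants.

**Lemma 2 (Heights).** Let $r\in\mathbb N$. Then $x\in f^r(\emptyset)$ iff $x$ belongs to a support ordering for $f$ of height at most $r$.

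*Proof.* On $f^r(\emptyset)$, let $y\prec z$ when $y$ appears at an earlier stage than $z$. This is a support ordering of height at most $r$. Conversely, in any support ordering, induction on $i$ shows that an element lies in $f^i(\emptyset)$ if all descending chains starting from it have at most $i$ elements. ∎

The next lemma treats a greatest fixpoint nested in a least one. It is a form of the signatures of [12].

**Lemma 3 (Levels).** Let $F(X,Y)$ be monotonic in both arguments, and let $f(X)=\nu Y.F(X,Y)$. Call a map $\ell$ from $U\subseteq S$ to the ordinals a *level map* if every $u\in U$ satisfies
$$u\in F\bigl(\{v\in U\mid \ell(v)<\ell(u)\},\ \{v\in U\mid \ell(v)\le\ell(u)\}\bigr).$$
Then $\mu f$ has a level map, and every set with a level map is contained in $\mu f$.

*Proof.* Enumerate $\mu f$ along a well-ordering that is a support ordering, and let $I_\alpha$ be the set of elements with index below $\alpha$. Let $\ell(u)$ be the least $\alpha$ with $u\in f(I_\alpha)$. It is at most the index of $u$. For $\alpha=\ell(u)$ we have $u\in f(I_\alpha)=F(I_\alpha,f(I_\alpha))$. Elements of $I_\alpha$ have level below $\alpha$, and elements of $f(I_\alpha)\subseteq\mu f$ have level at most $\alpha$. So $\ell$ is a level map.

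Conversely, let $\ell$ be a level map on $U$, and write $U_{<\alpha}$ and $U_{\le\alpha}$ for the elements of level below $\alpha$ and at most $\alpha$. Then $U_{\le\alpha}\subseteq F(U_{<\alpha},U_{\le\alpha})$, so $U_{\le\alpha}\subseteq f(U_{<\alpha})$. Hence comparing levels gives a well-founded support ordering for $f$ on $U$, and Theorem 1 applies. ∎

## 4 The countdown mu-calculus

This section defines the logic. It then introduces a notation with explicit numbers and translates that notation into the logic.

### 4.1 Syntax and semantics

A *Kripke model* is a directed graph with an initial state and a labeling of its states by letters of a finite alphabet. An $\omega$-word is a Kripke model consisting of one infinite path.

**Definition 3 (Countdown formulas).** Formulas are given by
$$\varphi::=a\mid\neg a\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi\mid\mu^\omega X.\varphi\mid\nu^\omega X.\varphi .$$
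All but the last two constructs have their usual meaning. Let $f$ be the function of $X$ defined by $\varphi$ on a model with state set $S$. Then $\mu^\omega X.\varphi$ denotes $\bigcup_r f^r(\emptyset)$, and $\nu^\omega X.\varphi$ denotes $\bigcap_r f^r(S)$, where $r$ ranges over $\mathbb N$.

The calculus of [8] also allows other ordinals and operators that bind vectors of variables. Definition 3 is its scalar fragment with index $\omega$, so our lower bounds apply to the whole calculus. If labels are placed on transitions instead of states, the atom $a$ can be simulated by $\langle a\rangle\mathit{true}$.

### 4.2 Block graphs and threshold formulas

Fix a queue machine $Q$. The *transcript* of a finite control path is the word
$$a_0\,\delta_1\,w_1\,\delta_2\,w_2\cdots\delta_t\,w_t .$$
A *block* is a transcript in which some letters of $\Sigma$ may be underlined. Positions that carry a transition are *reads*, and the other positions are *writes*. We write $A$ for the alphabet of blocks. Being a block is a local condition, so it is regular and first-order definable. The underlying control path need not be a run.

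**Definition 4 (Block graph).** A *block graph* is a directed graph with an initial node in which every node has a successor. Each node $u$ has a *header weight* $h(u)\in\mathbb N$ and a block $B(u)$, and each position of $B(u)$ has a weight in $\mathbb N$. The graph is *linear* if it consists of one infinite path.

We use two sorts of number variables. *Upper* variables $N,K,M,\ldots$ are quantified existentially and have the guard "the weight is at most $N$". *Lower* variables $n,k,m,\ldots$ are quantified universally and have the guard "the weight exceeds $n$".

A *block test* is a regular language of words whose letters are pairs $(a,G)$, where $a\in A$ and $G$ is a subset of a fixed finite set of number variables. The language must be closed under enlarging the sets $G$. A node satisfies the test if its block, with each position annotated by the variables whose guards hold there, is in the language. In particular, every first-order condition on blocks that uses guards only positively is a block test.

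**Definition 5 (Threshold formulas).** With $\beta$ ranging over block tests, *threshold formulas* are given by
$$\varphi::=\beta\mid h\le N\mid h>n\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi\mid\exists N.\varphi\mid\forall n.\varphi .$$
They are evaluated at the nodes of a block graph, with number variables ranging over $\mathbb N$. A graph satisfies a sentence if its initial node does.

### 4.3 Thresholds as heights

Add the letters $\#$, $\mathsf t$ and $\mathsf e$ to $A$. A node with header weight $h$, block $b_1\cdots b_l$ and weights $x_1,\dots,x_l$ has the *code*
$$\#\,\mathsf t^{h}\,\mathsf e\;\,b_1\,\mathsf t^{x_1}\,\mathsf e\;\cdots\;b_l\,\mathsf t^{x_l}\,\mathsf e .$$
A Kripke model is *well-formed* if every state is reachable and has a successor, and every infinite path from the initial state spells an infinite concatenation of codes. The last condition is an $\omega$-regular condition on all paths. We can therefore compute an ordinary mu-calculus formula $\mathit{wf}$ which says that the reachable part of a model is well-formed.

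A well-formed model yields a block graph as follows. The nodes are the $\#$-states. We put $u\to v$ if some non-empty path from $u$ to $v$ has no $\#$-state in its interior. For each $u$ we choose one path from $u$ that spells a complete code, and take $h(u)$ and $B(u)$ from it. The model is *rigid* if there is only one such path for each $u$.

Well-formed $\omega$-words are rigid and yield linear graphs. Conversely, a block graph whose nodes are all reachable is yielded by a rigid model: give each node its own path, and join the end of this path to the paths of its successors. For a linear graph this model is an $\omega$-word.

We now define a countdown formula $\varphi^*$ for each threshold formula $\varphi$. Number variables become fixpoint variables. The translation fixes $X$, commutes with $\wedge$ and $\vee$, and has the following further clauses, in which $Z$ is fresh.
$$\begin{aligned}
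(h\le N)^*&=\Box N\\
(h>n)^*&=\Box n\\
(\Diamond\varphi)^*&=\Diamond\,\mu Z.\bigl((\#\wedge\varphi^*)\vee(\neg\#\wedge\Diamond Z)\bigr)\\
(\Box\varphi)^*&=\Box\,\mu Z.\bigl((\#\wedge\varphi^*)\vee(\neg\#\wedge\Box Z)\bigr)\\
(\sigma X.\varphi)^*&=\sigma X.(\#\wedge\varphi^*)\qquad(\sigma\in\{\mu,\nu\})\\
(\exists N.\varphi)^*&=\mu^\omega N.\bigl(\mathsf e\vee(\mathsf t\wedge\Box N)\vee(\#\wedge\varphi^*)\bigr)\\
(\forall n.\varphi)^*&=\nu^\omega n.\bigl((\mathsf t\wedge\Box n)\vee(\#\wedge\varphi^*)\bigr)
\end{aligned}$$
For a block test $\beta$, take a finite automaton for it with initial state $q_0$. Put $\beta^*=\Box Z_{q_0}$, where the $Z_q$ form the least solution of
$$Z_q=\bigl((\mathsf t\vee\mathsf e)\wedge\Box Z_q\bigr)\ \vee\ \mathit{acc}_q\ \vee\bigvee_{q\xrightarrow{(a,G)}q'}\Bigl(a\wedge\bigwedge_{g\in G}\Box g\wedge\Box Z_{q'}\Bigr).$$
Here $\mathit{acc}_q$ is $\#$ if $q$ is accepting and false otherwise. The system involves only ordinary least fixpoints, so Bekić's principle [1] turns it into a formula.

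**Lemma 4 (Translation).** Let $\varphi$ be a threshold sentence, and let a well-formed model yield the block graph $\mathcal G$. If $\varphi^*$ holds at a $\#$-state $u$, then $\varphi$ holds at $u$ in $\mathcal G$. If the model is rigid, the converse also holds.

*Proof.* Let $T$ be the set of states labeled $\mathsf t$ or $\mathsf e$. All successors of a state not labeled $\mathsf e$ lie in $T$. Let $\mathit{Low}_r$ be the set of states in $T$ from which every path has fewer than $r$ letters $\mathsf t$ before its first $\mathsf e$. Let $\mathit{High}_r$ be the set of those from which every path has at least $r$.

We prove the claim for all formulas by structural induction, for valuations related as follows. A set variable has the same value on $\#$-states on both sides. If $N$ has value $r$ in $\mathcal G$, then its value in the model meets $T$ in $\mathit{Low}_{r+1}$. If $n$ has value $r$, then its value in the model meets $T$ in $\mathit{High}_{r+1}$.

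*Guards and tests.* If $\Box g$ holds at a state labeled in $A\cup\{\#\}$, then the guard of $g$ holds for the weight spelled next on every path. If $\beta^*$ holds at $u$, we can therefore follow the equations along the chosen path from $u$. This gives an accepting computation that uses only true guards, so $u$ satisfies $\beta$. In a rigid model both implications can be reversed.

*Connectives, modalities and fixpoints.* The Boolean cases are immediate. Every path reaches a further $\#$-state, so the translated modalities quantify exactly over the successors in $\mathcal G$. For $\sigma X.\varphi$, the induction hypothesis says that the function defined in the model on sets of $\#$-states is pointwise included in the function defined in $\mathcal G$. They are equal in the rigid case. The same relation then holds between their fixpoints.

*Quantifiers.* Let $f$ be the function iterated in $(\exists N.\varphi)^*$. In a support ordering for $f$, a $\mathsf t$-state must lie above all its successors, while an $\mathsf e$-state needs no support. Conversely, these pairs form a support ordering on $\mathit{Low}_r$ of height at most $r$. Lemma 2 gives $f^r(\emptyset)\cap T=\mathit{Low}_r$.

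A $\#$-state $u$ satisfies $(\exists N.\varphi)^*$ iff $u\in f(f^{r+1}(\emptyset))$ for some $r$. This says that $\varphi^*$ holds at $u$ for a value of $N$ related to some number $r$, so the induction hypothesis applies.

For the function $f'$ iterated in $(\forall n.\varphi)^*$, induction on $r$ shows that the $r$-th approximant meets $T$ in $\mathit{High}_r$. The state $u$ satisfies the formula iff, for every $r$, it belongs to the image under $f'$ of the $(r+1)$-th approximant. Again the induction hypothesis applies. ∎

## 5 Base encoding

This section gives the threshold sentences that describe runs of $Q$. Their purpose is to force a block in which the $i$-th read and the $i$-th write share an order of magnitude that no other position has.

### 5.1 Scopes

Write $u\to_r v$ if $u\to v$ and $h(v)>r$. Let $\to_r^+$ and $\to_r^*$ be the transitive and the reflexive-transitive closure. We think of $\{v\mid u\to_r^* v\}$ as a *scope* of $u$. It shrinks as $r$ grows. We use these abbreviations.
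$$\begin{aligned}
\langle k\rangle^+\varphi&=\mu Z.\Diamond\bigl((h>k)\wedge(\varphi\vee Z)\bigr)\\
[M]^*\varphi&=\nu Z.\bigl(\varphi\wedge\Box((h\le M)\vee Z)\bigr)\\
[M]^+\varphi&=\Box\bigl((h\le M)\vee[M]^*\varphi\bigr)\\
\mathsf F\varphi&=\mu Z.(\varphi\vee\Diamond Z)\\
\mathsf G\varphi&=\nu Z.(\varphi\wedge\Box Z)
\end{aligned}$$
At a node $u$, the first says that $\varphi$ holds at some $v$ with $u\to_k^+v$. The second and third say that it holds at every $v$ with $u\to_M^*v$ and $u\to_M^+v$, respectively. The last two quantify over reachable nodes.

### 5.2 Tests and sentences

**Definition 6 (Block tests of the encoding).**

1. $\mathit{Above}(m)$: every position has weight greater than $m$.
2. $\mathit{Pin}_\delta(N,k,K,m)$: there are a read $p$ carrying $\delta$ and a write $q$ carrying the letter that $\delta$ reads, such that
   - $p$ and $q$ have weights in the interval $(k,K]$;
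   - all reads before $p$ and all writes before $q$ have weight at most $N$;
   - all reads after $p$ and all writes after $q$ have weight greater than $m$.
3. $\mathit{Cur}(k,K)$: some underlined position has weight in $(k,K]$.
4. $\mathit{Apart}(N,m)$: for every underlined position with reads on both sides, the nearest read before it has weight greater than $m$, or the nearest read after it has weight at most $N$.
5. $\mathit{Apart}^\bullet(N,m)$: the same condition, restricted to underlined positions that carry a marked letter.

All five are first-order and use guards positively.

**Definition 7 (The encoding).** Let
$$\begin{aligned}
\mathit{Start}(N,m,M)={}&(h\le N)\wedge[M]^*\mathit{Above}(m),\\
\mathit{Step}(n,N,k,K,m,M)={}&(h>n)\vee\langle k\rangle^+\Bigl((h\le K)\wedge\mathit{Cur}(k,K)\wedge\bigvee_{\delta\in\Delta}[M]^*\mathit{Pin}_\delta(N,k,K,m)\Bigr),\\
\mathit{Good}={}&\mu X.\nu Y.\exists N\,\forall m\,\exists M.\ [M]^+\bigl((\mathit{Apart}(N,m)\vee Y)\wedge(\mathit{Apart}^\bullet(N,m)\vee X)\bigr).
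\end{aligned}$$
The *linear* and *branching* sentences for $Q$ are
$$\begin{aligned}
\Phi_{\mathrm{lin}}&=(\exists N\,\forall m\,\exists M.\ \mathsf{GF}\,\mathit{Start})\wedge(\forall n\,\exists N\,\forall k\,\exists K\,\forall m\,\exists M.\ \mathsf{FG}\,\mathit{Step}),\\
\Phi_{\mathrm{br}}&=(\exists N\,\forall m\,\exists M.\ \mathsf F\,\mathit{Start})\wedge(\forall n\,\exists N\,\forall k\,\exists K\,\forall m\,\exists M.\ \mathsf G\,\mathit{Step})\wedge\mathsf G\,\mathit{Good}.
\end{aligned}$$

On a linear graph, $\mathsf{GF}$ means "at infinitely many nodes" and $\mathsf{FG}$ means "at all but finitely many nodes".

The formula $\mathit{Step}$ pins one read and one write throughout a scope. Later applications of $\mathit{Step}$ stay inside that scope, so its effect persists without any threshold having to remember it.

## 6 Soundness using support orderings

This section extracts a run from any model of the encoding. The argument has three steps.

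1. We define ladders, which are sequences of nested scopes, and show that a ladder determines a run.
2. We use $\mathit{Start}$ and $\mathit{Step}$ to build ladders.
3. In the branching case, we transfer a level map for $\mathit{Good}$ to the positions of the run.

### 6.1 Ladders

**Definition 8 (Ladder).** A *ladder* of length $d\ge1$ consists of nodes $u_0,\dots,u_d$, transitions $\delta_1,\dots,\delta_d$, and numbers $n_i\le m_i\le k_i$ for $0\le i\le d$, with $k_0\le\dots\le k_d$. The following must hold for $1\le i\le d$.

- **L1.** Every $v$ with $u_0\to_{k_0}^*v$ satisfies $\mathit{Above}(m_0)$.
- **L2.** We have $u_{i-1}\to_{k_{i-1}}^+u_i$, and $u_i$ satisfies $\mathit{Cur}(k_{i-1},n_i)$.
- **L3.** Every $v$ with $u_i\to_{k_i}^*v$ satisfies $\mathit{Pin}_{\delta_i}(m_{i-1},k_{i-1},n_i,m_i)$.

**Lemma 5 (Ladders determine runs).** In a ladder of length $d$, the block $B(u_d)$ has the following properties for $1\le i\le d$.

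1. Its $i$-th read carries $\delta_i$, and its $i$-th write carries the letter that $\delta_i$ reads.
2. Both positions have weights in $(k_{i-1},n_i]$.
3. Its $d$-th write is underlined.

In particular, $\delta_1\cdots\delta_d$ is a run.

*Proof.* By L2 and the monotonicity of the $k_i$, we have $u_i\to_{k_i}^*u_d$ for all $i$. So $B(u_d)$ satisfies $\mathit{Above}(m_0)$ and all $d$ tests in L3. Let $p_i$ be the read that witnesses the $i$-th test. We show that $p_i$ is the $i$-th read.

A read before $p_1$ would have weight at most $m_0$, contradicting $\mathit{Above}(m_0)$. Now let $i<d$. The read $p_i$ has weight at most $n_i\le k_i$, and all earlier reads have weight at most $m_{i-1}\le k_i$. Since $p_{i+1}$ has weight greater than $k_i$, it comes after $p_i$. A read strictly between them would have weight greater than $m_i$ by the $i$-th test, and at most $m_i$ by the next test. So there is no such read.

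The same argument applies to writes, which proves items 1 and 2.

Writes before the $d$-th have weight at most $m_{d-1}\le k_{d-1}$, and writes after it have weight greater than $m_d\ge n_d$. So only the $d$-th write can witness $\mathit{Cur}(k_{d-1},n_d)$. This proves item 3.

Finally, $B(u_d)$ is a transcript. Hence $\delta_1\cdots\delta_d$ is a control path whose output is a prefix of the sequence of writes. By item 1 its input is a prefix of its output. ∎

### 6.2 Building ladders

Suppose that a block graph satisfies $\Phi_{\mathrm{lin}}$ or $\Phi_{\mathrm{br}}$. Choose witnesses $n_0$ and $M_0(m)$ for the existential quantifiers of the first conjunct. Choose witnesses $N(n)$, $K(n,k)$ and $M(n,k,m)$ for those of the second. We consider sequences of numbers with
$$\begin{aligned}
m_i&=\max\{n_i,N(n_i)\}&&(i\ge0),\\
k_0&\ge\max\{m_0,M_0(m_0)\},\\
n_i&=K(n_{i-1},k_{i-1})&&(i\ge1),\\
k_i&\ge\max\{k_{i-1},\,m_i,\,M(n_{i-1},k_{i-1},m_i)\}&&(i\ge1).
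\end{aligned}\tag{1}$$
For such sequences let
$$\begin{aligned}
\mathit{Start}_0&=\mathit{Start}(n_0,m_0,M_0(m_0)),\\
\mathit{Step}_i&=\mathit{Step}\bigl(n_{i-1},N(n_{i-1}),k_{i-1},n_i,m_i,M(n_{i-1},k_{i-1},m_i)\bigr).
\end{aligned}$$
The formula $\mathit{Step}_i$ does not depend on $k_i$.

**Lemma 6 (Extending ladders).** Assume (1).

1. If $u_0$ satisfies $\mathit{Start}_0$, then $h(u_0)\le n_0$ and L1 holds.
2. If $u_{i-1}$ satisfies $\mathit{Step}_i$ and $h(u_{i-1})\le n_{i-1}$, then there are $u_i$ and $\delta_i$ with $h(u_i)\le n_i$ for which L2 and L3 hold at index $i$. They can be chosen independently of $k_i$.

*Proof.* Item 1 holds because $k_0\ge M_0(m_0)$ and scopes shrink as the threshold grows.

For item 2, the first disjunct of $\mathit{Step}_i$ is false. Let $u_i$ and $\delta_i$ witness the second. This gives $h(u_i)\le n_i$ and L2. Condition L3 follows from $k_i\ge M(n_{i-1},k_{i-1},m_i)$ and $N(n_{i-1})\le m_{i-1}$. ∎

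### 6.3 Soundness

**Theorem 2 (Soundness).**

1. If a linear block graph satisfies $\Phi_{\mathrm{lin}}$, then $Q$ has an infinite run.
2. If a block graph satisfies $\Phi_{\mathrm{br}}$, then $Q$ has a well-founded infinite run.

*Proof.* For item 1, define the numbers by taking equality throughout (1), and fix $d$. Each of $\mathit{Step}_1,\dots,\mathit{Step}_d$ fails at only finitely many nodes, while $\mathit{Start}_0$ holds at infinitely many. Choose $u_0$ that satisfies $\mathit{Start}_0$ and lies beyond all these failures. Lemma 6 gives a ladder of length $d$, and Lemma 5 gives a run of length $d$. As $d$ was arbitrary, $Q$ has an infinite run.

For item 2, let $\ell$ be a level map on the denotation of $\mathit{Good}$, as provided by Lemma 3. It is defined at all reachable nodes. Choose a reachable $u_0$ that satisfies $\mathit{Start}_0$, and choose $k_0$ as in (1). Every $\mathit{Step}_i$ holds at every reachable node, so Lemma 6 can be applied indefinitely.

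We choose $k_j$, for $j\ge1$, after $u_j$ has been found. The node $u_j$ satisfies the body of $\mathit{Good}$ when $X$ is the set of nodes of level below $\ell(u_j)$ and $Y$ is the set of nodes of level at most $\ell(u_j)$. Let $L_j$ witness $\exists N$ in this body. Put $m=n_j$, and let $L_j'$ witness $\exists M$. Choose $k_j\ge\max\{L_j,L_j'\}$ so that (1) also holds.

Every initial part of the resulting sequence is a ladder. By Lemma 5, $\delta_1\delta_2\cdots$ is an infinite run.

Let $j'$ be a child of $j$ in this run, so that $j<j'$. Apply Lemma 5 with $d=j'$. In $B(u_{j'})$ the $j'$-th write is underlined, and it lies between the $j$-th and the $(j+1)$-th read. The former has weight at most $n_j$. The latter has weight greater than $k_j\ge L_j$. Hence $\mathit{Apart}(L_j,n_j)$ fails at $u_{j'}$. If $j'$ is marked, then $\mathit{Apart}^\bullet(L_j,n_j)$ fails too.

By L2 we have $u_j\to_{k_j}^+u_{j'}$, and therefore $u_j\to_{L_j'}^+u_{j'}$. The body of $\mathit{Good}$ at $u_j$ now gives $\ell(u_{j'})\le\ell(u_j)$, with strict inequality if $j'$ is marked. So no branch contains infinitely many marked positions. ∎

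## 7 Completeness

This section builds models of the encoding from an infinite run $\delta_1\delta_2\cdots$ of $Q$. The models contain every finite increasing sequence of weights, so they can meet any choice of thresholds.

**Definition 9 (Canonical graphs).** The nodes are the pairs $(S,t)$ with $t\ge1$ and $S\subseteq\{1,\dots,t\}$. Write $S=\{x_1<\dots<x_j\}$, and let $\max\emptyset=0$.

The header weight of $(S,t)$ is $\max S$. Its block is the transcript of $\delta_1\cdots\delta_t$. The $i$-th read and the $i$-th write have weight $x_i$ if $i\le j$, and weight $t+1$ otherwise. If $j\ge1$, the $j$-th write is underlined, and no other position is. The initial node is $(\emptyset,1)$.

1. The graph $\mathcal G_{\mathrm{br}}$ has the edges $(\emptyset,t)\to(\emptyset,t+1)$, and the edges $(S,t)\to(S\cup\{x\},t')$ for $\max S<x\le t'$.
2. The linear graph $\mathcal G_{\mathrm{lin}}$ lists the nodes by increasing $t$. For fixed $t$, it lists them in preorder of the tree with root $\emptyset$ in which the children of $S$ are the sets $S\cup\{x\}$ for $x=t,t-1,\dots,\max S+1$, in this order.

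Children are listed in decreasing order so that thresholds on header weights can delimit subtrees.

**Lemma 7 (Canonical scopes).** Let $u=(S,t)$.

1. In both graphs, if $M\ge\max S$ and $u\to_M^+(S',t')$, then $S'=S\cup R$ for a non-empty set $R$ of numbers greater than $M$. In particular $t'>M$.
2. Let $x>\max\{k,\max S\}$. In $\mathcal G_{\mathrm{br}}$ we have $u\to_k^+(S\cup\{x\},t')$ for every $t'\ge x$. In $\mathcal G_{\mathrm{lin}}$ we have $u\to_k^+(S\cup\{x\},t)$ if $t\ge x$.

*Proof.* Both claims are immediate for $\mathcal G_{\mathrm{br}}$.

In $\mathcal G_{\mathrm{lin}}$, the first node after the subtree of $S$ is a later sibling of $S$ or of one of its ancestors, or else the next root. Its header weight is at most $\max S$. So a $\to_M$-path from $u$ stays in the subtree. To reach $S\cup R$ it must pass through $S\cup\{\min R\}$, and hence $\min R>M$.

For item 2, the nodes strictly between $S$ and $S\cup\{x\}$ have the form $S\cup R$ with $\min R>x$. Their header weights exceed $k$. ∎

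**Theorem 3 (Completeness).** The graph $\mathcal G_{\mathrm{lin}}$ satisfies $\Phi_{\mathrm{lin}}$. If the run is well-founded, then $\mathcal G_{\mathrm{br}}$ satisfies $\Phi_{\mathrm{br}}$.

*Proof.* We treat the three formulas of Definition 7 in turn.

*The formula $\mathit{Start}$.* Take $N=0$ and $M=m$. By Lemma 7(1), $\mathit{Start}$ holds at $(\emptyset,t)$ for every $t\ge m$. This gives the first conjunct in both graphs.

*The formula $\mathit{Step}$.* Take $N=n$, $K=\max\{n,k\}+1$ and $M=\max\{m,K\}$. Let $u=(S,t)$ with $\max S\le n$, and let $j=|S|$. In $\mathcal G_{\mathrm{br}}$ put $t'=M$. In $\mathcal G_{\mathrm{lin}}$ all but finitely many nodes have $t\ge M$, and for these we put $t'=t$.

Let $c=(S\cup\{K\},t')$. Then $u\to_k^+c$ by Lemma 7(2). Also $h(c)=K$, and $c$ satisfies $\mathit{Cur}(k,K)$.

Consider any $v$ with $c\to_M^*v$. By Lemma 7(1) and $t'\ge M$, the weights in $B(v)$ are as follows:

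- the first $j$ reads and writes have weight at most $n$;
- the $(j+1)$-th read and write have weight $K$;
- all later reads and writes have weight greater than $M$.

Since we started from a run, the $(j+1)$-th write carries the letter that $\delta_{j+1}$ reads. Thus $v$ satisfies $\mathit{Pin}_{\delta_{j+1}}(N,k,K,m)$. This gives the second conjunct in both graphs.

*The formula $\mathit{Good}$.* Suppose that the run is well-founded. We can then define ordinals
$$\rho(j)=\sup\{\rho(j')+1\mid j'\text{ is a marked strict descendant of }j\}.$$
If $j'$ is a child of $j$, then $\rho(j')\le\rho(j)$, strictly so when $j'$ is marked. Put $\ell(S,t)=\rho(|S|)$ for $S\ne\emptyset$, and $\ell(\emptyset,t)=0$. By Lemma 3 it suffices to show that $\ell$ is a level map on $\mathcal G_{\mathrm{br}}$.

Let $u=(S,t)$ and $j=|S|$. Take $N=\max S$ and, given $m$, take $M=\max\{m,N\}$. Suppose that $u\to_M^+v$ and that $\mathit{Apart}(N,m)$ fails at $v=(S',t')$. The underlined write of $B(v)$ has index $j'=|S'|$. It lies between the $i$-th and the $(i+1)$-th read, where $i$ is the parent of $j'$.

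The $i$-th read has weight at most $m$, so $i\le j$ by Lemma 7(1). The next read has weight greater than $N$, so $i+1>j$. Hence $i=j$. In particular $j\ge1$ and $\ell(v)\le\ell(u)$.

If $\mathit{Apart}^\bullet(N,m)$ fails at $v$, then so does $\mathit{Apart}(N,m)$, and $j'$ is marked. In that case $\ell(v)<\ell(u)$. These are the conditions for a level map. ∎

## 8 Satisfiability for the countdown mu-calculus

This section combines the encoding with an upper bound.

**Lemma 8 (Upper bound).** Satisfiability of countdown formulas over Kripke models is in $\Sigma^1_2$.

*Proof.* Fix a finite fragment $\mathsf T$ of ZFC that suffices to define the semantics and to prove Theorem 1. Let $\mathfrak M$ be a transitive model of $\mathsf T$. We claim that for Kripke models and valuations in $\mathfrak M$, the denotations computed in $\mathfrak M$ are the true ones.

The proof is by induction on formulas. The Boolean, modal and countdown cases are immediate. For $\mu X.\varphi$, the induction hypothesis says that $\mathfrak M$ computes the associated function $f$ correctly on its own sets. The set that $\mathfrak M$ regards as the least fixpoint is therefore a true fixpoint, so it contains $\mu f$. By Theorem 1 it carries in $\mathfrak M$ a support ordering isomorphic to an ordinal. This ordering is truly well-founded, so the set is contained in $\mu f$. Greatest fixpoints follow by complementation.

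By reflection, the Löwenheim–Skolem theorem and transitive collapse, a formula is thus satisfiable iff some countable transitive model of $\mathsf T$ says that it is. This asserts the existence of a well-founded extensional relation on $\mathbb N$ with a given first-order property, which is a $\Sigma^1_2$ statement. ∎

The proof also covers vectorial operators with index $\omega$, since a vector of sets of states is a subset of a disjoint union of copies of the model.

**Theorem 4 (Satisfiability for countdown formulas).** Satisfiability for the formulas of Definition 3 is $\Sigma^1_2$-complete over Kripke models and $\Pi^0_1$-hard over $\omega$-words.

*Proof.* If $Q$ has a well-founded infinite run, then $\mathcal G_{\mathrm{br}}$ satisfies $\Phi_{\mathrm{br}}$ by Theorem 3. All its nodes are reachable, so a rigid model yields it. This model satisfies $\mathit{wf}\wedge\Phi_{\mathrm{br}}^*$ by Lemma 4.

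Conversely, suppose that a model satisfies $\mathit{wf}\wedge\Phi_{\mathrm{br}}^*$. Its reachable part is well-formed and satisfies the same formula. By Lemma 4 it yields a block graph satisfying $\Phi_{\mathrm{br}}$, and Theorem 2 gives a well-founded infinite run. The formula is computable from $Q$, so Lemmas 1 and 8 give $\Sigma^1_2$-completeness.

In the same way, $\mathit{wf}\wedge\Phi_{\mathrm{lin}}^*$ holds in some $\omega$-word iff $Q$ has an infinite run. Lemma 1 gives $\Pi^0_1$-hardness. ∎

Exchanging each connective with its dual negates a sentence. We therefore also have the following.

**Corollary 1.** Validity of countdown formulas over Kripke models is $\Pi^1_2$-complete. In particular, no proof system with a recursively enumerable set of theorems is sound and complete for it.

## 9 Asymptotic monadic second-order logic

This section applies the linear encoding to AMSO. No new construction is needed.

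**Definition 10 (AMSO [2]).** A *weighted $\omega$-word* is an $\omega$-word together with a function $f$ from its positions to $\mathbb N$. AMSO extends monadic second-order logic by quantifiers over number variables and by atoms that compare $f(x)$ with such a variable. In negation normal form, an existentially quantified variable $N$ may occur only in atoms $f(x)\le N$. A universally quantified variable $n$ may occur only in atoms $f(x)>n$. In *weak* AMSO, set quantifiers range over finite sets.

**Theorem 5 (Satisfiability for AMSO).** Satisfiability over weighted $\omega$-words is $\Pi^0_1$-hard for AMSO and for weak AMSO. This holds already for conjunctions of two sentences, each consisting of at most six number quantifiers followed by a first-order formula.

*Proof.* Represent a linear block graph $u_0\to u_1\to\cdots$ by the weighted word
$$\#\,B(u_0)\,\#\,B(u_1)\cdots,$$
where the $\#$ before $B(u_i)$ has weight $h(u_i)$. A first-order sentence without weights says that a word has this form. Nodes correspond to $\#$-positions.

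The tests of Definition 6 are first-order conditions on the block following such a position, and they use guards positively. With $c$, $v$ and $z$ ranging over $\#$-positions, the scope operators at position $u$ become
$$\begin{aligned}
\langle k\rangle^+\varphi:&\quad\exists c>u.\ \bigl(\varphi(c)\wedge\forall z\in(u,c].\ f(z)>k\bigr),\\
[M]^*\varphi:&\quad\forall v\ge u.\ \bigl(\varphi(v)\vee\exists z\in(u,v].\ f(z)\le M\bigr).
\end{aligned}$$
The operators $\mathsf F$ and $\mathsf G$ are first-order too.

So each conjunct of $\Phi_{\mathrm{lin}}$ becomes a first-order formula preceded by its number quantifiers, and every variable is used as Definition 10 requires. Add the sentence describing the form of the word to the first conjunct. By Theorems 2 and 3, the result is satisfiable iff $Q$ has an infinite run. Lemma 1 completes the proof. ∎

## 10 Conclusions and Future Work

We have shown that satisfiability for the countdown mu-calculus is undecidable, contrary to the conjecture in [8]. For index $\omega$ over Kripke models we have determined its exact degree. We have also shown that AMSO and weak AMSO are undecidable over infinite words.

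Support orderings entered in three ways. Their heights corresponded to the numbers of the encoding. Their well-foundedness was passed on to the encoded run. As certificates, they gave the upper bound. Ranks of well-founded witnesses remain tractable in the setting of Niwiński, Parys and Skrzypczak [10], who decide whether a single such rank has a countable bound. Our encoding instead compares heights against several alternating thresholds.

**Future work.** Over words we have proved only lower bounds, and the exact degrees for the two logics remain to be determined. It would also be useful to locate the boundary between the decidable three-quantifier fragment of [3] and the six quantifiers used here. The corresponding question for the countdown mu-calculus is how many alternations of $\mu^\omega$ and $\nu^\omega$ are compatible with decidability.
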